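\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathsf L}
\newcommand{\DD}{\mathsf D}
\newcommand{\At}{\mathcal A^t}
\newcommand{\TT}{\mathcal T}
\newcommand{\op}{\operatorname}
\newcommand{\Lie}{\op{Lie}}
\newcommand{\Tree}{\op{Tree}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\Ind}{\op{Ind}}
\newcommand{\GL}{\op{GL}}
\newcommand{\St}{\op{St}}

\title{Decorated trees, quasi-Lie algebras and the Lie module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine conjectured, and Conant, Schneiderman and Teichner proved, that a natural map $\eta'$ identifies the group of labeled unitrivalent trees with the kernel of the bracket on the free quasi-Lie algebra. We extend this to trees decorated by a group $\pi$. The extension holds in all orders if $\pi$ contains no $(\Z/2)^5$ and no $(\Z/p)^{2p}$ with $p$ an odd prime, and it holds for every $\pi$ in orders up to $61$. The proof determines the vertices and sources of the Lie module of the symmetric group. It also shows that the unrestricted statement is equivalent to the vanishing of an explicit family of finite groups.
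\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a free abelian group, and let $\At(H)$ be the group of unitrivalent trees with leaves labeled by $H$. Summing over all choices of a root defines a map $\eta'$ from $\At(H)$ to $H\otimes\LL'(H)$, where $\LL'(H)$ is the free quasi-Lie algebra. Levine \cite{L1,L2} showed that its image is the kernel of the bracket, determined $\LL'(H)$, and bounded the exponent of the kernel of $\eta'$. His conjecture that $\eta'$ is injective was proved by Conant, Schneiderman and Teichner \cite{CST}, using discrete Morse theory. Their theorem is a central step in the classification of Whitney towers in the $4$-ball.

In an oriented $4$-manifold with fundamental group $\pi$, the trees that record the intersections in a Whitney tower on $m$ spheres or disks are decorated by elements of $\pi$. Schneiderman and Teichner \cite{ST} introduced the resulting groups $\TT_n(\pi,m)$. They are the $\pi$-coinvariants of $\At_n(H)$ for $H=\Z[\pi]^m$, so $\eta'$ is defined on them, and one can ask whether it is still injective. For torsion-free $\pi$ this follows at once from \cite{CST}. An element of finite order, however, can permute the labels of a tree. The argument of \cite{CST} starts from an ordering of the labels, which such a symmetry does not preserve.

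In this paper we prove that $\eta'$ is injective on $\TT_n(\pi,m)$ unless both $\pi$ has a large elementary abelian $p$-subgroup and $n+2$ is divisible by a large power of $p$. In the same range we determine the torsion of $\TT_n(\pi,m)$. We do not use the theorem of \cite{CST}, and the case $\pi=1$ gives a new proof of it. We have not been able to remove the hypothesis altogether, but we identify the obstruction exactly.

As in \cite{CST}, the kernel of $\eta'$ is controlled by a first homology group of rooted trees. Here it is the homology of a permutation group with coefficients in the Lie module $\Lie(N)$. We study this module through the fixed points of the partition complex, which were found by Arone, Dwyer and Lesh \cite{ADL} and by Arone and Brantner \cite{AB}. The outcome may be of independent interest. Bryant, Danz, Erdmann and M\"uller \cite{BDEM} found by computer that the non-projective parts of $\Lie(8)$ and $\Lie(9)$ have elementary abelian vertices and endo-permutation sources, and asked whether this persists and what the sources are. We show that, for all $N$ and $p$, the vertices are elementary abelian and the sources are the affine Steinberg modules.

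\section{Statement of results}

We follow the notation of \cite{L2}. The group $\At_n(H)$ is generated by unitrivalent trees with $n$ oriented trivalent vertices and $n+2$ leaves labeled by $H$, modulo antisymmetry, IHX and linearity in the labels. The free quasi-Lie algebra $\LL'(H)$ is defined like the free Lie algebra $\LL(H)$, with $[\alpha,\beta]=-[\beta,\alpha]$ in place of $[\alpha,\alpha]=0$. For a tree $t$ we have $\eta'_n(t)=\sum_v h_v\otimes t_v$, where $v$ runs over the leaves, $h_v$ is the label of $v$, and $t_v$ is the bracket obtained by taking $v$ as the root. We need two results of Levine.

\begin{theorem}[\cite{L1,L2}]\label{th.lev}
\begin{enumerate}
\item The following sequence is exact:
$$\At_n(H)\xrightarrow{\eta'_n}H\otimes\LL'_{n+1}(H)\xrightarrow{[\ ,\ ]}\LL'_{n+2}(H)\to0.$$
\item The projection $\LL'_j(H)\to\LL_j(H)$ is an isomorphism for odd $j$. For $j=2k$, the map $\alpha\mapsto[\alpha,\alpha]$ identifies $\LL_k(H)\otimes\Z/2$ with its kernel.
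\end{enumerate}
\end{theorem}

Now let $\pi$ be any group, let $H=\Z[\pi]^m$, and put
$$\TT_n(\pi,m)=\At_n(H)_\pi,\qquad
\DD'_n(\pi,m)=\op{Ker}\bigl((H\otimes\LL'_{n+1}(H))_\pi\to\LL'_{n+2}(H)_\pi\bigr).$$
The first is the group of \cite{ST} for oriented manifolds: the orientation and holonomy relations there move all decorations to the leaves, uniquely up to simultaneous multiplication by an element of $\pi$. Since coinvariants are right exact, $\eta'_n$ induces an epimorphism $\TT_n(\pi,m)\to\DD'_n(\pi,m)$.

\begin{theorem}\label{th.main}
The map $\eta'_n\colon\TT_n(\pi,m)\to\DD'_n(\pi,m)$ is an isomorphism provided that
\begin{enumerate}
\item if $64$ divides $n+2$, then $\pi$ has no subgroup $(\Z/2)^5$, and
\item if $p$ is an odd prime and $p^{2p}$ divides $n+2$, then $\pi$ has no subgroup $(\Z/p)^{2p}$.
\end{enumerate}
\end{theorem}

For example, $\eta'_n$ is an isomorphism for every $\pi$ if $n\le61$, and for every $n$ if the elementary abelian subgroups of $\pi$ have rank at most $4$.

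\begin{corollary}\label{cor.tors}
Under the same hypotheses, $\TT_n(\pi,m)$ embeds in $\LL'_{n+1}(H)^m$. It is free abelian if $n$ is even. If $n=2k-1$, its torsion subgroup is $(\LL_k(H)\otimes\Z/2)^m$, and is spanned by the trees in which a leaf is joined to two copies of the same rooted tree.
\end{corollary}

These results come from a statement about the symmetric group $\Sigma_N$, $N\ge2$. Let $\Lie(N)$ be the multilinear part of $\LL_N(\Z^N)$. Recall that a \emph{Young subgroup} of $\Sigma_N$ is the product of the symmetric groups on the blocks of a partition. Put
$$c_2=5,\quad r_2=4,\qquad\text{and}\qquad c_p=r_p=2p-1\ \text{ for odd }p.$$

\begin{theorem}\label{th.h1}
Let $G\subset\Sigma_N$, and let $Y$ be a Young subgroup of $\Sigma_N$ which is a normal subgroup of $G$. If $G/Y$ has no subgroup $(\Z/p)^{r_p+1}$, or if $p^{c_p+1}$ does not divide $N$, then the finite group $H_1(G;\Lie(N))$ has no $p$-torsion.
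\end{theorem}

We now turn to the structure of $\Lie(N)$. Let $V$ be an elementary abelian $p$-group of rank $k$, regarded as a vector space over $\F_p$. Its \emph{affine Steinberg module} $S_V$ is the reduced integral homology, in degree $k-1$, of the poset of proper nonempty affine subspaces of $V$ (see Solomon \cite{So} and Lusztig \cite{Lu}). It is a module over $V\rtimes\GL(V)$ of rank $(p-1)(p^2-1)\cdots(p^k-1)$. We call a subgroup of $\Sigma_N$ \emph{special} if it is an elementary abelian $p$-group acting freely on $\{1,\ldots,N\}$. The trivial group is special.

\begin{theorem}\label{th.lie}
Let $Q$ be a $p$-subgroup of $\Sigma_N$ and $M=\Lie(N)\otimes\Z_p$. Then $\End(M)$ is a permutation module over $\Z_p[Q]$, and $M$ is a direct sum of modules $\Ind_V^Q(S_V\otimes\Z_p)$ with $V\subset Q$ special. These modules are indecomposable. If $Q$ is itself special, then $S_Q\otimes\Z_p$ occurs.

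Consequently, over any field $\F$ of characteristic $p$, every indecomposable summand of the $\Sigma_N$-module $\Lie(N)\otimes\F$ has a special vertex $V$ and source $S_V\otimes\F$.
\end{theorem}

For $V=(\Z/2)^3$ and $(\Z/3)^2$ the ranks are $21$ and $16$, in agreement with the computations of \cite{BDEM}. The theorem directs attention to the finite $p$-groups
$$\Theta(V)=H_1(V;S_V).$$

\begin{theorem}\label{th.theta}
$\Theta(V)=0$ if $V$ has rank at most $c_p$.
\end{theorem}

\begin{theorem}\label{th.equiv}
If $\Theta(V)=0$ for every elementary abelian group $V$ whose order divides $n+2$, then $\eta'_n$ is injective on $\TT_n(\pi,m)$ for all $\pi$ and $m$. If $\Theta(V)\neq0$, then $\eta'_n$ is not injective on $\TT_n(V,1)$ for $n=|V|-2$.
\end{theorem}

So the hypotheses of Theorem \ref{th.main} can be dropped if and only if all the groups $\Theta(V)$ vanish. We leave this open. The first undecided case is $V=(\Z/2)^6$.

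\section{Structure of the Lie module: Proof of Theorem \ref{th.lie}}

\subsection{The affine Steinberg module}
Let $V$ have rank $k$, and let $F$ be a functor from the poset of subspaces of $V$ to abelian groups or chain complexes. Let $T(V;F)$ be the cone of the map from the homotopy colimit of $F$ over the proper subspaces to $F(V)$. Explicitly, it is the complex with
$$\bigoplus_{U_0<\cdots<U_a=V}F(U_0)$$
in degree $a$, and with the alternating sum of the faces omitting $U_0,\ldots,U_{a-1}$ as differential. It is exact in $F$. Such complexes were used by Lusztig \cite{Lu}, and the next lemma is Quillen's proof \cite{Q} of the Solomon--Tits theorem.

\begin{lemma}\label{lem.del}
Let $\ell\subset V$ be a line, $W=V/\ell$, and $F^\ell(U/\ell)=F(U)$. There is a natural exact triangle
$$\bigoplus_{K\oplus\ell=V}T(K;F)\to T(W;F^\ell)\to T(V;F),$$
in which the first map is induced by $U\mapsto U+\ell$.
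\end{lemma}

\begin{proof}
The complements $K$ of $\ell$ are maximal among proper subspaces. Removing them therefore changes the homotopy colimit by a map with cofibre $\bigoplus T(K;F)$. On the remaining poset, $U\mapsto U+\ell$ is left adjoint to the inclusion of the proper subspaces containing $\ell$. So these two posets give the same homotopy colimit.
\end{proof}

For $F(U)=\Z[V/U]$, the complex $T(V;F)$ is the augmented chain complex of the poset of proper affine subspaces, shifted up by one. By Lemma \ref{lem.del} and induction, its homology is $S_V$ in degree $k$ and zero otherwise, and there is an exact sequence
$$0\to S_V\to\bigoplus_{K\oplus\ell=V}\Ind_K^VS_K\to S_W\to0.$$
Here the last map is onto because each $S_K\to S_W$ is an isomorphism. This gives the rank of $S_V$. For $k=1$, $S_V$ is the augmentation ideal of $\Z[V]$. By induction, $S_V$ has no nonzero $V$-invariants for $k\ge1$.

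\subsection{Brauer quotients}
For the rest of this section all modules are tensored with $\Z_p$. If $B$ is a module over a $p$-group $Q$ and $R\subset Q$, the \emph{Brauer quotient} $B(R)$ is the quotient of $B^R$ by $pB^R$ and the transfers from proper subgroups of $R$. For a permutation module, $\Z_p[X](R)=\F_p[X^R]$. Hence $\Hom(B,B')(R)=\Hom(B(R),B'(R))$ for permutation modules, compatibly with composition. Since each $\Z_p[Q/R]$ is indecomposable, a summand of a finitely generated permutation module is a permutation module.

The following is a form of a criterion of Bouc \cite{Bo}. Complexes of this kind are the endosplit resolutions of Rickard \cite{Ri}.

\begin{lemma}\label{lem.split}
Let $C$ and $C'$ be bounded complexes of finitely generated permutation $\Z_p[Q]$-modules. Suppose that, for each $R\subset Q$, the homology of $C(R)$ and of $C'(R)$ is concentrated in a common degree, which is $0$ for $R=1$. Put $B=H_0C$ and $B'=H_0C'$. Then $\Hom(B,B')$ is a permutation module. Every $R$-map $B\to B'$ lifts to an $R$-equivariant chain map, and passing to Brauer quotients gives an isomorphism
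$$\Hom(B,B')(R)\cong\Hom\bigl(H_*C(R),H_*C'(R)\bigr).$$
\end{lemma}

\begin{proof}
First let $f\colon J\to J'$ be a map of permutation modules such that every $f(R)$ is onto. By induction on $R$ and Nakayama's lemma, every $J^R\to J'^R$ is onto. As $J'$ is a permutation module, $f$ is split surjective.

Now put $E=\Hom(C,C')$. Every $E(R)$ has homology only in degree $0$. If the lowest nonzero term of $E$ is in negative degree, the differential into it is therefore split surjective, and we can split off a contractible summand. Dualizing, we can do the same in positive degrees. Thus $E$ is the sum of a contractible complex and a permutation module in degree $0$. That module is $H_0E=\Hom(B,B')$, because the case $R=1$ shows that $C$ and $C'$ have torsion-free homology concentrated in degree $0$. The assertions follow.
\end{proof}

Let $C_V$ be the complex $T(V;\Z_p[V/-])$, shifted so that its homology $S_V$ lies in degree $0$. The affine subspaces fixed by $R\subset V$ are those of $V/R$. Hence
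\begin{equation}\label{eq.CV}
H_*C_V(R)=S_{V/R}\otimes\F_p,\quad\text{in degree }-\op{rank}R.
\end{equation}
In particular $H_*C_V(V)=\F_p$, with trivial action of $\GL(V)$.

\subsection{The partition complex}
Let $\Pi_N$ be the poset of partitions of $\{1,\ldots,N\}$ other than the finest and the coarsest. Let $\St(V)$ be the Steinberg module of $\GL(V)$ over $\F_p$, that is, the top reduced homology of the Tits building. We use three known facts.

\begin{enumerate}
\item[(P1)] The reduced cohomology of $\Pi_N$ lies in degree $N-3$, and $\Lie(N)\cong\widetilde H^{N-3}(\Pi_N;\Z)\otimes\op{sgn}$ as $\Z[\Sigma_N]$-modules; see Robinson \cite{Ro}.
\item[(P2)] If a $p$-subgroup $Q$ is not special, then $\Pi_N^Q$ is contractible \cite{ADL}.
\item[(P3)] If $V$ is special of rank $k\geq1$ with $s$ orbits, then $\Pi_N^V$ is a wedge of spheres of dimension $s+k-3$. The normalizer of $V$ is $V^s\rtimes(\GL(V)\times\Sigma_s)$. As a module over $V^s\rtimes\GL(V)$, the reduced mod $p$ homology of $\Pi_N^V$ is a sum of $(s-1)!$ copies of $\F_p[V^s/V]\otimes\St(V)$, where $V\subset V^s$ is the diagonal; see \cite[Section 1]{AB}.
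\end{enumerate}

Let $\mathcal B_N$ be the poset of proper nonempty subsets of $\{1,\ldots,N\}$. It is an $(N-2)$-sphere with homology $\op{sgn}$, and a group with $s$ orbits fixes an $(s-2)$-sphere. Let $C$ be the complex $\Hom(\widetilde C_*(\Pi_N),\widetilde C_*(\mathcal B_N))$ of maps between augmented chain complexes, shifted down by one. It consists of permutation modules, and by (P1) its homology is $M=\Lie(N)\otimes\Z_p$ in degree $0$. By (P2), $C(Q)$ is acyclic if $Q$ is not special. By (P3), if $V$ is special of rank $k$, the homology of $C(V)$ is nonzero and lies in degree
$$(s-2)-(s+k-3)-1=-k.$$
Subgroups of special groups are special. So by \eqref{eq.CV}, Lemma \ref{lem.split} applies to any pair of complexes taken from $C$ and $C_V$.

\begin{proposition}\label{prop.id}
Let $Q\subset\Sigma_N$ be a $p$-group. Modulo $p\End_Q(M)$ and transfers from proper subgroups, the identity of $M$ is zero if $Q$ is not special, and is a sum of composites of $Q$-maps $M\to S_Q\to M$ if $Q$ is special. For special $V$ we have $\Hom(S_V,M)(V)\cong H_*C(V)$, equivariantly for the normalizer of $V$.
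\end{proposition}

\begin{proof}
By Lemma \ref{lem.split}, $\End(M)(Q)=\End(H_*C(Q))$, which is zero if $Q$ is not special. If $Q=V$ is special, the lemma identifies $\Hom(S_V,M)(V)$ with $H_*C(V)$ and $\Hom(M,S_V)(V)$ with its dual. These identifications are natural and compatible with composition. Write the identity of $H_*C(V)$ as a sum of maps of rank one, and lift their factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.lie}]
Lemma \ref{lem.split} shows that $\End(M)$ is a permutation module.

We next show that $\End_V(S_V)$ is local with residue field $\F_p$. It maps onto $\End(S_V)(V)=\F_p$, so it suffices to show that an idempotent $e$ in the kernel is zero. If not, choose $R$ maximal such that the image $e(R)$ of $e$ in $\End(S_V)(R)$ is nonzero. Then $R\ne V$. The permutation module $e\End(S_V)e$ has zero Brauer quotient at all larger subgroups, so its Brauer quotient at $R$ is free over $\F_p[V/R]$. By \eqref{eq.CV} this quotient is $\End(J)$, where $J$ is the image of $e(R)$ on $S_{V/R}\otimes\F_p$. By Higman's criterion $J$ is projective, so the norm element of $V/R$ acts nontrivially on it. But the norm element kills $S_{V/R}$, which has no invariants. This is a contradiction. By Green's indecomposability theorem \cite{Gr}, each $\Ind_V^QS_V$ is indecomposable.

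The endomorphisms of $M$ that factor through a finite sum of modules $\Ind_V^QS_V$, with $V$ special, form an ideal of $\End_Q(M)$. A transfer from $R<Q$ factors through $\Ind_R^QM$, so by induction on $Q$ it lies in this ideal. By Proposition \ref{prop.id} and Nakayama's lemma, the identity lies in the ideal. The Krull--Schmidt theorem now gives the decomposition. If $Q$ is special, then $H_*C(Q)\ne0$. So some composite $S_Q\to M\to S_Q$ has nonzero Brauer quotient and is invertible, and $S_Q$ is a summand.

Finally, $\End(S_V)$ is a permutation module, so $\End_V(S_V\otimes\F)=\End_V(S_V)\otimes\F$ is local with residue field $\F$. The Brauer quotient of $\End(S_V\otimes\F)$ at $V$ is nonzero, so $S_V\otimes\F$ has vertex $V$. Hence $\Ind_V^Q(S_V\otimes\F)$ is indecomposable, with vertex $V$ and source $S_V\otimes\F$. An indecomposable $\Sigma_N$-module shares a vertex and a source with some summand of its restriction to a Sylow subgroup, and the last assertion follows.
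\end{proof}

\section{Study of $\Theta(V)$}

\subsection{Faces}
We return to integer coefficients. Let $B(U)$ be the normalized bar complex of a subspace $U$, with basis the words $[g_1|\cdots|g_j]$ in nonzero elements of $U$. Put
$$X(V)=B(V)\Big/\sum_{U<V}B(U).$$
This complex has as a basis the words that span $V$; compare Lee and Szczarba \cite{LS}. The functor which is $\Z$ on the subspaces containing a given $U'$, and zero elsewhere, has acyclic $T(V;-)$ unless $U'=V$. In each degree $B$ is a sum of such functors, so $T(V;B)\to X(V)$ is a quasi-isomorphism. Also $B(U)$ is naturally quasi-isomorphic to $\Z[V/U]\otimes_VP$, where $P$ is the bar resolution for $V$. We obtain $\GL(V)$-equivariant isomorphisms
$$H_{k+j}X(V)\cong H_j(V;S_V).$$
In particular $\Theta(V)=H_{k+1}X(V)$. We write $A(V)=H_kX(V)$. For $k=1$ we have $A(V)=V$ and $\Theta(V)=H_2(V;\Z)=0$. The shuffle product gives maps $*\colon A(U)\otimes A(U')\to A(U\oplus U')$.

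For a hyperplane $K$, the \emph{face map} $\partial_K\colon H_iX(V)\to H_{i-1}X(K)$ lifts a cycle to $B(V)$ and keeps those words of its boundary that span $K$. Fix a line $\ell$ and put $W=V/\ell$. There is an exact sequence
\begin{equation}\label{eq.X}
0\to\bigoplus_{K\oplus\ell=V}X(K)\to X'\to X(V)\to0,\qquad X'=B(V)\Big/\sum_{\ell\subset U<V}B(U),
\end{equation}
whose connecting map consists of face maps. A choice of complement to $\ell$ gives $X'\simeq X(W)\otimes B(\ell)$. Without any choice, the extension $\ell\to V\to W$ gives a Serre spectral sequence
\begin{equation}\label{eq.serre}
E^2_{a,b}=H_a\bigl(X(W);H_b(\ell)\bigr)\Rightarrow H_{a+b}X'.
\end{equation}

\begin{lemma}\label{lem.det}
Let $\Theta_0(V)\subset\Theta(V)$ be the common kernel of all the face maps. Then $\Theta_0(V)$ is an $\F_p$-vector space on which $\GL(V)$ acts by the determinant.
\end{lemma}

\begin{proof}
Fix $\ell$. By \eqref{eq.X}, $\Theta_0(V)$ lies in the image of $H_{k+1}X'$. Each $X(K)$ maps isomorphically to $X(W)$ and to zero in $X(V)$. So this is also the image of the kernel of $H_{k+1}X'\to H_{k+1}X(W)$. Since $X(W)$ vanishes below degree $k-1$ and $H_2(\ell)=0$, that kernel is a quotient of $E^2_{k,1}=H_k(X(W);\ell)$. An automorphism $g$ which preserves $\ell$ and induces the identity on $W$ acts on this group by $\det g$. As $\ell$ varies, such automorphisms generate $\GL(V)$.
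\end{proof}

\begin{corollary}\label{cor.flag}
Suppose $\Theta$ vanishes on $p$-groups of rank at most $c$. Then every composition factor of the $\GL(V)$-module $\Theta(V)$ is a composition factor of a module $\bigoplus\det(U)$, where, for some $j<k-c$, the sum runs over all flags $V=K_0>K_1>\cdots>K_j=U$ with $K_i$ of codimension $i$.
\end{corollary}

\begin{proof}
The face maps embed $\Theta(V)/\Theta_0(V)$ in the induced module $\bigoplus_K\Theta(K)$. Apply Lemma \ref{lem.det} and induction on $k$.
\end{proof}

\subsection{Proof of Theorem \ref{th.theta} for $p=2$}
For a line $\ell=\{0,v\}$ and $x\in A(V/\ell)$, lift $x$ to a complement of $\ell$ and form the \emph{prism} $\ell*x=[v]*x\in A(V)$. It comes from the term $E^2_{k-1,1}$ of \eqref{eq.serre}, so it is independent of the complement and is killed by $2$. By the Leibniz rule,
\begin{equation}\label{eq.face}
\partial_K(\ell*x)=\ell*\partial_{K/\ell}\,x\ \text{ if }\ell\subset K,\qquad \partial_K(\ell*x)=0\ \text{ otherwise}.
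\end{equation}
We write $A[2]$ for the subgroup of $A$ killed by $2$.

\begin{lemma}\label{lem.prism}
Let $W=V/\ell$ be nonzero, and suppose $\Theta(W)=0$.
\begin{enumerate}
\item There is an exact sequence
$$0\to A(W)/2\xrightarrow{\ell*}A(V)\xrightarrow{(\partial_K)}\bigoplus_{K\oplus\ell=V}A(K)\xrightarrow{\rm sum}A(W)\to0.$$
\item If $A(W)[2]$ is spanned by prisms, then $\Theta(V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the homology sequence of \eqref{eq.X}, since $H_kX'=A(W)/2$.

For (2), the same sequence shows that $\Theta(V)$ is the cokernel of $\bigoplus H_{k+1}X(K)\to H_{k+1}X'$. Write $V=W\oplus\ell$. The complex $B(\ell)$ is equivalent to the sum of $\Z$ and the complexes $\Z\xrightarrow{2}\Z$ in degrees $2j$ and $2j-1$, for $j\ge1$. So
$$H_{k+1}X'=H_{k+1}X(W)\oplus H_k(X(W);\F_2).$$
Let $u$ generate $H^2(\ell;\Z)$. The cap product with $u$ maps this group to $H_{k-1}X'=A(W)$. It kills the first summand, which is the image of the complement $W$. On the second summand it is the Bockstein, an isomorphism onto $A(W)[2]$ because $\Theta(W)=0$. On the image of the graph of $\varphi\colon W\to\ell$ it is the cap product with $\varphi^*u$. Therefore
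$$\Theta(V)\cong A(W)[2]\Big/\sum_\varphi\ \varphi^*u\cap H_{k+1}X(W).$$
Consider a prism $\ell'*x$, with $W=\ell'\oplus W'$ and $x\in A(W')$. It equals $\varphi^*u\cap(z*x)$, where $z$ generates $H_3(\ell';\Z)$ and $\varphi$ has kernel $W'$. So it vanishes in the quotient.
\end{proof}

It remains to show, in increasing order of rank, that $A[2]$ is spanned by prisms in ranks $1$ to $4$. Each step gives the vanishing of $\Theta$ in the next rank.

\smallskip\noindent\textbf{Rank 1.}\quad The group $A=\Z/2$ is generated by a prism.

\smallskip\noindent\textbf{Rank 2.}\quad By Lemma \ref{lem.prism}(1), $A$ has order $4$. For a basis $a,b$, the boundaries of $[a|a|b]$ and $[a|b|a+b]$ give $[a|a+b]=-[a|b]$ and $[b|a+b]=[a|b]$. So all six generators are equal up to sign, and $[b|a]=-[a|b]$. Thus $A=\Z/4$, and its element of order two is the prism $[a]*[b]=2[a|b]$. The three faces of a generator are nonzero.

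\smallskip\noindent\textbf{Rank 3.}\quad Call the group $U$. By Lemma \ref{lem.prism}(1), $A(U)$ is an extension of $(\Z/4)^3$ by $\Z/2$. So it has order $2^7$, and $A(U)[2]$ has dimension at most $4$. For each of the seven lines put $e_\ell=\ell*x$, where $x$ generates $A(U/\ell)$. By \eqref{eq.face}, $\partial_Ke_\ell\neq0$ exactly when $\ell\subset K$. The incidence matrix of the Fano plane has rank $4$ over $\F_2$, so the $e_\ell$ span $A(U)[2]$, which has dimension $4$.

We record two consequences. First, the relations among the $e_\ell$ are the relations among their faces, namely $\sum_\ell\psi(\ell)e_\ell=0$ for $\psi\in U^*$. So the dual of $A(U)[2]$ is the space $\mathcal H$ of functions on the seven lines that are orthogonal to all linear forms. Second, $e_\ell\notin2A(U)$. Otherwise, by symmetry, $A(U)[2]\subset2A(U)$, and $A(U)$ would have order at least $2^8$.

\smallskip\noindent\textbf{Rank 4.}\quad Write $W=U\oplus\ell_0$, and index the complements of $\ell_0$ by $\varphi\in U^*$. Lemma \ref{lem.prism}(1) gives an exact sequence
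$$A(U)/2\to A(W)/2\to(A(U)/2)^7\to0.$$
The first map kills the nonzero class of $e_\ell$, because $\ell_0*\ell*x=2[a|b]*x$, where $a$ and $b$ span $\ell_0$ and $\ell$. Hence
$$\dim A(W)[2]=\dim A(W)/2\le3+28=31.$$

We now find $31$ independent prisms. The prisms $\ell_0*A(U)$ span a space of dimension $4$, and their faces along the complements of $\ell_0$ vanish. These faces send the other prisms into
$$Z=\Bigl\{(y_\varphi)\in\bigoplus_{\varphi\in U^*}A(U)[2]\ :\ \sum y_\varphi=0\Bigr\},$$
which has dimension $28$. Let $\tilde\ell\subset W$ be a line which projects onto $\ell\subset U$. The four complements containing $\tilde\ell$ are those with a given value of $\varphi(\ell)$. Apply \eqref{eq.face}, and Lemma \ref{lem.prism}(1) for $W/\tilde\ell$. It follows that, whenever $\varphi\ne\varphi'$ and $\varphi(\ell)=\varphi'(\ell)$, some prism has face $e_\ell$ at $\varphi$ and at $\varphi'$, and zero at the other complements.

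A linear form on $Z$ is a family $(h_\varphi)$ in $\mathcal H$ with $h_0=0$. If it kills all prisms, then $h_\varphi(\ell)$ depends only on $\varphi(\ell)$ and $\ell$. So $h_\varphi=\varphi z$ for a function $z$ on the seven lines, and $z$ is orthogonal to all products $\varphi\psi$ of linear forms. These products span a space of dimension $6$, so there is at most one nonzero $z$. The prisms therefore span a space of dimension at least $4+27=31$. This completes the proof for $p=2$.\qed

\subsection{Proof of Theorem \ref{th.theta} for odd $p$}
We use the spectral sequence
\begin{equation}\label{eq.ss}
E^2_{a,q}=H_aT\bigl(V;H_q(-;\Z)\bigr)\Rightarrow H_{a+q}X(V),
\end{equation}
whose analogue over the real numbers computes translational scissors congruence groups; see Dupont \cite{Du}. For a functor $F$ on finite-dimensional $\F_p$-vector spaces, write $F(U\oplus\F_p)=F(U)\oplus\Delta F(U)$. Recall that $F$ has \emph{degree at most $d$} if $\Delta^{d+1}F=0$. Choose a complement of $\ell$ in Lemma \ref{lem.del}, and cancel its summand against $T(W;F)$. This gives exact sequences
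\begin{equation}\label{eq.delta}
H_aT(W;\Delta F)\to H_aT(V;F)\to\bigoplus H_{a-1}T(K;F),
\end{equation}
where the sum runs over the other complements. By induction on $k$ we conclude that
\begin{equation}\label{eq.van}
H_aT(V;F)=0\quad\text{for }a<k-d,\text{ if $F$ has degree at most $d$.}
\end{equation}
Hence $H_{k-d}T(V;-)$ takes epimorphisms of such functors to epimorphisms.

\begin{lemma}\label{lem.hook}
For $d\ge2$ let $G_d=\Lambda^{d-2}\otimes\op{Sym}^2$. Then $H_{k-d}T(V;G_d)$ is zero for $k<d+p-1$, and has dimension at most one for $k=d+p-1$.
\end{lemma}

\begin{proof}
Let $k$ be least such that $E=H_{k-d}T(V;G_d)$ is nonzero. We must show that $k\ge d+p-1$, and that $\dim E=1$ in case of equality.

We first show that $\GL(V)$ acts on $E$ by the determinant. By \eqref{eq.delta} and minimality, $E$ is a quotient of $H_{k-d}T(W;\Delta G_d)$. Here $\Delta G_d$ can be described without choices as the kernel of $G_d(U)\to G_d(U/\ell)$, for $U\supset\ell$. The tensors with at least two factors in $\ell$ form a subfunctor of degree at most $d-2$ in $U/\ell$. By \eqref{eq.van}, $H_{k-d}T(W;\Delta G_d)$ embeds in the corresponding homology of the quotient functor. An automorphism which preserves $\ell$ and is the identity on $W$ acts on that quotient by its determinant. Such automorphisms generate $\GL(V)$.

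We now bound the space of equivariant maps $\lambda\colon E\to\det$. Let $\bar B$ be the part of $B\otimes\F_p$ in positive degrees. Its lowest homology is $H_1\bar B(U)=U$, so there is a natural chain map $\bar B^{\otimes d}\to G_d[d]$. The functor $H_q(\bar B^{\otimes d})$ has degree at most $q$. By \eqref{eq.van}, the induced map $H_kT(V;\bar B^{\otimes d})\to E$ is onto. As with $X(V)$, the source is generated by the $d$-tuples of nonempty words whose letters together form an ordered basis of $V$. On such a tuple, $\lambda$ is the determinant of the basis times a scalar $\lambda(k_1,\ldots,k_d)$, which depends only on the lengths of the words. These scalars satisfy two relations.

First, the shuffle product $\bar B\otimes\bar B\to\bar B$ lands in degrees at least two, so its composite with $\bar B(U)\to U[1]$ is zero. Apply this in the $i$th factor. The sign of each shuffle cancels against the determinant, so
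$$\binom{k_i}{j}\lambda(k_1,\ldots,k_d)=0\qquad\text{for }0<j<k_i.$$
Thus the scalar vanishes unless every $k_i$ is a power of $p$.

Second, interchange the last two factors of $\bar B^{\otimes d}$. This acts by $-1$ on $G_d[d]$, and its Koszul sign cancels against the determinant. So $\lambda$ is antisymmetric in $k_{d-1}$ and $k_d$, and vanishes when they are equal.

Therefore $k=\sum k_i\ge d+p-1$. In case of equality, $\lambda$ is determined by the single scalar $\lambda(1,\ldots,1,p)$.
\end{proof}

\begin{lemma}\label{lem.cube}
If $k>p$ and $v_1,\ldots,v_k$ is a basis of $V$, then $[v_1]*\cdots*[v_k]=0$ in $A(V)$.
\end{lemma}

\begin{proof}
Let $U$ be spanned by $v_1,\ldots,v_p$. Multiplication by $p$ on $U$ is zero, and it is the composite of the $p$-fold diagonal and the sum. Consider the chain map which cuts a word in all ways into $p$ consecutive, possibly empty, pieces and takes their shuffle product. By the Eilenberg--Zilber theorem it is naturally homotopic to zero in positive degrees. By naturality it is zero on $A(U)$. Applied to $[v_1|\cdots|v_p]$, this gives $\sum_{j=1}^p\binom pjx_j=0$, where $x_j$ is the sum over the cuts into $j$ nonempty pieces. Hence $x_p=[v_1]*\cdots*[v_p]$ lies in $pA(U)$. But $p[v_{p+1}]=0$.
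\end{proof}

\begin{proof}[Proof of Theorem \ref{th.theta} for odd $p$]
Suppose that $k\le2p-1$ is least with $\Theta(V)\ne0$. Then $\Theta(V)=\Theta_0(V)$, so by Lemma \ref{lem.det} a scalar $t\in\F_p^\times$ acts on it by $t^k$. We examine this eigenspace in \eqref{eq.ss}, in total degree $k+1$. The row $q=0$ is zero there, since $T(V;\Z)$ has length $k$.

For odd $p$ there is a natural isomorphism $H_*(U;\F_p)\cong\Lambda(U)\otimes\Gamma(U)$, where $\Gamma$ is the divided power algebra on generators of degree two \cite[V.6.6]{Br}. The Bockstein $\beta$ maps $\Lambda^i\otimes\Gamma^j$ to $\Lambda^{i+1}\otimes\Gamma^{j-1}$. For $q>0$ the group $H_q(U;\Z)$ is killed by $p$, so it is the image of $\beta$:
$$H_q(-;\Z)=\bigoplus_{j\ge1}\beta\bigl(\Lambda^{q+1-2j}\otimes\Gamma^j\bigr).$$
The $j$th summand has degree at most $q+1-j$. We need its homology in degree $a=k+1-q$.
\begin{itemize}
\item For $j=1$ the summand is $\Lambda^q$. It vanishes on subspaces of dimension less than $q$, so $T(V;\Lambda^q)$ is zero above degree $k-q$.
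\item For $j\ge3$ the homology vanishes by \eqref{eq.van}.
\item For $j=2$ the summand is a quotient of $G_d$ with $d=q-1$, because $\Gamma^2\cong\op{Sym}^2$. Its homology is a quotient of $H_{k-d}T(V;G_d)$, on which $t$ acts by $t^d$.
\end{itemize}
By Lemma \ref{lem.hook}, a contribution to our eigenspace requires $2\le d\le k-p+1$ and $d\equiv k$ modulo $p-1$. Since $k\le2p-1$, this forces $d=k-p+1$. So $k>p$, and the eigenspace has dimension at most one.

On the other hand, $E^2_{0,k}$ has the summand $H_0T(V;\Lambda^k)=\Lambda^kV$, on which $t$ acts by $t^k$. By Lemma \ref{lem.cube}, this summand maps to zero in $A(V)$. So it is killed by a differential from our eigenspace, and nothing in that eigenspace survives. Thus $\Theta(V)=0$, a contradiction.
\end{proof}

\section{Study of $\eta'$}

\subsection{Proof of Theorem \ref{th.h1}}
The $p$-torsion of $H_1(G;\Lie(N))$ is $H_1(G;M)$, so it suffices to show that $\bar H=H_1(G;M)/p$ is zero. We prove by induction on $|Q|$ that $H_1(Q;M)\to\bar H$ is zero for every $p$-subgroup $Q\subset G$. For a Sylow subgroup this map is onto, so the theorem will follow.

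An endomorphism of $M$ which is a transfer from $R<Q$ induces a map on $H_1(Q;M)$ that factors through corestriction from $R$. By Proposition \ref{prop.id} and induction, we may therefore assume that $Q=V$ is special, and we need only show that the pairing
$$\Hom_V(S_V,M)\otimes\Theta(V)\to\bar H,\qquad f\otimes x\mapsto f_*(x),$$
vanishes. If $p^{c_p+1}$ does not divide $N$, then $V$ has rank at most $c_p$, and $\Theta(V)=0$ by Theorem \ref{th.theta}. So assume the hypothesis on $G/Y$, and that $V\neq1$.

By induction the pairing kills transfers in the first variable. By Proposition \ref{prop.id} it factors through $H_*C(V)\otimes\Theta(V)$. Since inner automorphisms act trivially on $H_1(G;M)$, it also factors through the coinvariants of the normalizer of $V$ in $G$. We show that these coinvariants are zero.

Put $V_0=V\cap Y$, so that $V/V_0$ has rank at most $r_p$. For a subspace $U_0\subset V$ let
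$$P(U_0)=\{g\in\GL(V):(g-1)V\subset U_0\}\cong\Hom(V/U_0,U_0)\rtimes\GL(U_0).$$
In the notation of (P3), the group $V_0^s\rtimes P(V_0)$ preserves every $V_0$-orbit. Each such orbit lies in a block of $Y$, so this group is contained in $Y$, and hence in $G$. It acts trivially on $\mathcal B_N^V$.

The module $\St(V)$ is simple, projective and self-dual, of dimension $p^{k(k-1)/2}$ \cite{Hu}. So by (P3), $H_*C(V)$ is a sum of copies of $\F_p[V^s/V]\otimes\St(V)$. The group $V_0^s$ acts only on the first factor, and $P(V_0)$ acts trivially on the coinvariants $\F_p[V^s/(V+V_0^s)]$. It remains to prove that
$$\bigl(\St(V)\otimes\Theta(V)\bigr)_{P(V_0)}=0.$$

Since $\St(V)$ is projective, $(\St(V)\otimes-)_{P(V_0)}$ is exact on $\F_p[\GL(V)]$-modules. By Corollary \ref{cor.flag} and Theorem \ref{th.theta}, we may replace $\Theta(V)$ by a sum $\bigoplus\det(U)$ over flags ending in subspaces $U$ of rank greater than $c_p$. Fix such a flag, and put $U_0=U\cap V_0$. The group $P(U_0)\subset P(V_0)$ preserves the flag, and acts on $\det(U)$ through $\det(U_0)$. So it suffices to show that $(\St(V)\otimes\det(U_0))_{P(U_0)}=0$.

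The restriction of $\St(V)$ to $P(U_0)$ is a sum of copies of $\Ind_{\GL(U_0)}^{P(U_0)}\St(U_0)$; see the parabolic restriction formula in \cite[Section 1]{AB}. The coinvariants are thus a sum of copies of
$$\bigl(\St(U_0)\otimes\det(U_0)\bigr)_{\GL(U_0)}.$$
This is zero if $U_0$ has rank at least two, since $\St(U_0)$ is then simple of dimension greater than one. It is also zero if $U_0$ has rank one and $p$ is odd, since the determinant is then a nontrivial character. Finally, the rank of $U_0$ is at least $c_p+1-r_p$, which equals $2$ for $p=2$ and $1$ for odd $p$. This completes the proof.\qed

\begin{remark}
If $G=Y$, then $U_0=U$, and the argument needs only the vanishing of $\Theta$ in rank one. This case is all that Levine's original conjecture requires, so the proof of that conjecture is independent of Theorem \ref{th.theta}.
\end{remark}

\subsection{A splitting of $\TT_n(\pi,m)$}
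We refine the splitting by signatures in \cite{L2}. Put $N=n+2$, and let $\Tree(N)$ be the multilinear part of $\At_n(\Z^N)$. The multilinear part of Theorem \ref{th.lev} is an exact sequence of $\Sigma_N$-modules
\begin{equation}\label{eq.ml}
0\to\Tree(N)\to\Ind_{\Sigma_{N-1}}^{\Sigma_N}\Lie(N-1)\to\Lie(N)\to0.
\end{equation}
The first map is injective because each of its $N$ components, which takes a specified leaf as the root, is an isomorphism.

All the relations in $\At(H)$ and $\LL'(H)$ are multilinear. So the sequence of Theorem \ref{th.lev}(1) is obtained from \eqref{eq.ml} by tensoring over $\Sigma_N$ with $H^{\otimes N}$. For $H=\Z[\pi]^m$, a basis of $H^{\otimes N}$ is given by the labelings
$$f\colon\{1,\ldots,N\}\to\pi\times\{1,\ldots,m\}.$$
After taking $\pi$-coinvariants, the sequence therefore splits as a sum over the orbits of $\Sigma_N\times\pi$ on labelings. The summand belonging to $f$ consists of the coinvariants of \eqref{eq.ml} under
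$$G_f=\{\sigma\in\Sigma_N: f\sigma=gf\text{ for some }g\in\pi\}.$$
The element $g$ is determined by $\sigma$. So $G_f$ is an extension of a finite subgroup of $\pi$ by the Young subgroup $Y_f=\{\sigma:f\sigma=f\}$.

\begin{proposition}\label{prop.ker}
The kernel of $\eta'_n$ on $\TT_n(\pi,m)$ is $\bigoplus_fH_1(G_f;\Lie(N))$, summed over the orbits of labelings.
\end{proposition}

\begin{proof}
If $\sigma\in G_f$ fixes a point, then $g=1$. So the point stabilizers of $G_f$ are Young subgroups of $\Sigma_{N-1}$. By Shapiro's lemma and Theorem \ref{th.h1}, the middle term of \eqref{eq.ml} has trivial $H_1(G_f;-)$; for $N=2$ the stabilizers are trivial. Now apply the long exact homology sequence.
\end{proof}

\subsection{Proofs of Theorems \ref{th.main} and \ref{th.equiv}}
The hypotheses of Theorem \ref{th.main} ensure that Theorem \ref{th.h1} applies to $Y_f\subset G_f$ for every $f$ and every prime. By Proposition \ref{prop.ker}, $\eta'_n$ is injective, and we have already seen that it is onto.

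For Theorem \ref{th.equiv}, apply Theorem \ref{th.lie} to a Sylow $p$-subgroup of $G_f$. It shows that $H_1(G_f;M)$ is a quotient of a sum of groups $\Theta(V)$ with $V$ special. The order of such a $V$ divides $N$, which proves the first assertion. Conversely, take $\pi=V$, $m=1$, $N=|V|$, and let $f$ be a bijection. Then $G_f=V$ acts regularly, so $S_V\otimes\Z_p$ is a summand of $M$. By Proposition \ref{prop.ker}, $\Theta(V)$ is a summand of the kernel of $\eta'_n$.\qed

\subsection{Proof of Corollary \ref{cor.tors}}
Since $H$ is free of rank $m$ over $\Z[\pi]$, we have $(H\otimes\LL'_{n+1}(H))_\pi\cong\LL'_{n+1}(H)^m$, and Theorem \ref{th.main} gives the embedding. By Theorem \ref{th.lev}(2), this group is free abelian if $n$ is even. If $n=2k-1$, its torsion subgroup is $(\LL_k(H)\otimes\Z/2)^m$, spanned by the elements $h\otimes[\alpha,\alpha]$ with $\alpha$ a rooted tree. Such an element is the image under $\eta'_n$ of the tree that joins a leaf labeled $h$ to two copies of $\alpha$. Indeed, the terms rooted in the two copies cancel in pairs by antisymmetry. So all of this torsion lies in the image of $\eta'_n$.\qed

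\end{document}
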